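\documentclass[onecolumn,draftcls,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\diag}{\mathsf{diag}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Entropy Power Inequalities for Any Number\\ of Positively Dependent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shannon's entropy power inequality (EPI) concerns independent summands. Its known extensions to dependent summands replace marginal entropies by conditional ones, carry an error term, or assume Fisher information inequalities that are hard to verify. In this paper, we prove the EPI in its original form, with marginal entropies and constant one, for any number of real random variables whose copula is that of a log-$L^\natural$-concave density. The marginals are arbitrary, the dependence may be arbitrarily strong, and the sum may be replaced by a nonlinear increasing function. This covers order statistics, convex gradient fields on any graph, and random walks and factor models with log-concave noise. The proof transports the function along a Gaussian perturbation. It shows that under total positivity, a Fisher information inequality in a single direction yields the EPI for all weights at once. A second argument, based on mutual information, gives the EPI for bounded ferromagnetic spins with arbitrary single-site densities: at high temperature when the entropy powers are comparable, and at every temperature in the mean-field case.
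\end{abstract}

\begin{IEEEkeywords}
Entropy power inequality (EPI), dependent variables, total positivity, FKG inequality, copula, Fisher information, mutual information, minimum mean-square error (MMSE).
\end{IEEEkeywords}

\section{Introduction}

The \emph{entropy power inequality} (EPI) states that independent real random variables satisfy
\begin{equation}\label{epi}
N(X_1+\cdots+X_n)\geq N(X_1)+\cdots+N(X_n),
\end{equation}
where $N(X)=e^{2h(X)}/2\pi e$. It was formulated by Shannon~\cite{Shannon} and proved by Stam~\cite{Stam} and Blachman~\cite{Blachman}. Rioul~\cite{Rioul11} showed that the information theoretic proofs all combine a data processing inequality with an integration along a Gaussian perturbation.

For jointly Gaussian variables, \eqref{epi} holds as soon as the covariances are nonnegative. One therefore expects it to survive positive dependence in general. Entropy inequalities for dependent sums were studied by Carlen and Soffer~\cite{CS}, with the central limit theorem in view. Takano~\cite{Takano} and Johnson~\cite{Johnson} gave conditions on the scores of two perturbed variables under which an EPI holds. Rioul~\cite[\S V]{Rioul11} gave a condition for any number of variables and all weights, motivated by the separation of dependent sources. Hao and Jog~\cite{HJ} treated distributions that are symmetric under sign changes. The closest work is that of Madiman, Melbourne and Roberto~\cite{MMR}. They proved \eqref{epi} up to an integral remainder, and proved for log-supermodular densities the version in which each $N(X_i)$ is conditioned on all the other variables. Those conditional entropy powers tend to zero as the dependence becomes strong.

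In this paper we prove \eqref{epi} itself for a large and explicit class of dependent variables. The main result, Theorem~\ref{th-main}, has the following features:
\begin{itemize}
\item it involves the marginal entropies, has the sharp constant, and holds for every $n$;
\item its hypothesis is a pointwise inequality for a density, with no weak dependence assumption;
\item the hypothesis bears only on the copula, so the marginals need not be log-concave or smooth;
\item it applies to all positive weights, and to nonlinear increasing functions of the variables.
\end{itemize}
Our results do not reach all log-supermodular densities, and they concern real-valued summands only.

The paper is organized as follows. Section~\ref{sec-earlier} reexamines the earlier conditions. Section~\ref{sec-main} proves the main result. Section~\ref{sec-spins} treats ferromagnetic spins with nonconvex potentials. Section~\ref{sec-open} lists open questions.

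\subsection{Notations}

Logarithms are natural and $h_0=\frac12\log 2\pi e$. For a variable of finite variance without a density we set $h=-\infty$ and $N=0$. Conditional entropies, variances and covariances include an expectation over the conditioning variable, unless its value is specified. The vectors $x\vee y$ and $x\wedge y$ are the coordinatewise maximum and minimum, and $\one=(1,\dots,1)^t$. A function on $\R^n$ is \emph{nondecreasing} if it is so in each coordinate. The letter $Z$ denotes a standard Gaussian variable or vector, independent of everything else.

If $Y$ has a smooth density $e^{-V}$, we write $V_i=\partial_iV$ and $V_{ij}=\partial_i\partial_jV$. Its Fisher information matrix is $\J(Y)=\bigl(\E(V_iV_j)\bigr)_{i,j}=(\E V_{ij})_{i,j}$, and $J(Y_i)$ is the Fisher information of the marginal $Y_i$.

\subsection{Equivalent Forms of the EPI}

Call $F:\R^n\to\R$ \emph{admissible} if it is $C^1$ and $1/M\leq\partial_iF\leq M$ for some $M$ and all $i$. Its geometric mean slopes are
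\[
\alpha_i(F,X)=\exp \E\log\partial_iF(X).
\]
For $F(x)=\sum_ic_ix_i$ these are the weights $c_i$. Let $\lambda$ be a probability vector with positive entries, and let $H(\lambda)=-\sum_i\lambda_i\log\lambda_i$. When the marginal entropies are finite, define the deficit
\begin{equation}\label{deficit}
\delta_\lambda(F,X)=h(F(X))-\sum_i\lambda_i\bigl(h(X_i)+\E\log\partial_iF(X)\bigr)-\tfrac12H(\lambda).
\end{equation}
We use the same definition for any $C^1$ function with positive partial derivatives for which the terms make sense. Choosing $\lambda_i$ proportional to $\alpha_i^2N(X_i)$ turns $\delta_\lambda(F,X)\geq0$ into
\begin{equation}\label{epiF}
N(F(X))\geq\sum_i\alpha_i(F,X)^2\,N(X_i).
\end{equation}

\subsection{Positive Dependence}

A density $p$ on $\R^n$ is \emph{log-$L^\natural$-concave} (LLC)~\cite{Murota,RSTU} if
\begin{equation}\label{llc}
p(x)\,p(y+s\one)\leq p(x\vee y)\,p\bigl((x\wedge y)+s\one\bigr)\qquad(x,y\in\R^n,\ s\geq0).
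\end{equation}
It is \emph{log-supermodular}, or MTP$_2$, if \eqref{llc} holds for $s=0$. We use two classical facts~\cite{FKG,AD,KR}.
\begin{itemize}
\item \emph{Four functions theorem.} If nonnegative functions satisfy $f_1(v)f_2(w)\leq f_3(v\vee w)f_4(v\wedge w)$ for all $v,w$, then $\int f_1\int f_2\leq\int f_3\int f_4$.
\item \emph{FKG inequality.} Under an MTP$_2$ density, square-integrable nondecreasing functions have nonnegative covariance. This also holds after conditioning on one coordinate, since the conditional density is again MTP$_2$.
\end{itemize}

Inequality \eqref{llc} is preserved by products. It holds for a log-concave function of one coordinate, and for a log-concave function of a difference of two coordinates. Hence every density of the form
\begin{equation}\label{gradient}
p(y)\propto\prod_if_i(y_i)\prod_{i<j}f_{ij}(y_i-y_j),\qquad f_i,\ f_{ij}\ \text{log-concave},
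\end{equation}
is LLC. By the four functions theorem, so are its marginals.

\section{Earlier Conditions Revisited}\label{sec-earlier}

For $X_t=X+\sqrt t\,Z$, consider the inequality
\begin{equation}\label{direction}
g^t\,\J(X_t)\,g\leq\sum_ig_i^2\,J(X_{t,i}).
\end{equation}
Rioul~\cite[\S V]{Rioul11} showed that, for two variables, Takano's and Johnson's conditions each yield \eqref{direction} for one particular vector $g$. The remainder in~\cite{MMR} is an integral of the difference between the two sides of \eqref{direction}, again for a vector $g$ dictated by the weights of the sum. To obtain the EPI for all weights, Rioul assumes \eqref{direction} for all $g$. This assumption turns out to be too strong.

\begin{proposition}\label{prop-vacuous}
If \eqref{direction} holds for all $g\in\R^n$ and all $t>0$, then the $X_i$ are independent.
\end{proposition}

\begin{IEEEproof}
Let $e^{-V}$ be the density of $X_t$. The score of $X_{t,i}$ is $-\E(V_i\mid X_{t,i})$, so $\J(X_t)_{ii}-J(X_{t,i})=\Var(V_i\mid X_{t,i})$. Taking for $g$ the $i$th basis vector shows that $V_i$ depends on the $i$th coordinate only. Thus $X_t$ has independent entries, and we let $t\to0$.
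\end{IEEEproof}

A dependent vector can therefore satisfy \eqref{direction} only in some directions, while the earlier arguments need a different direction for each choice of weights. The next section removes this link between direction and weights.

\section{A New EPI for Dependent Variables}\label{sec-main}

\subsection{Statements and Proofs}

\begin{theorem}[EPI for Dependent Variables]\label{th-main}
Let $Y$ have an LLC density on $\R^n$. Let $X_i=\tau_i(Y_i)$, where the $\tau_i$ are nondecreasing and the $X_i$ have finite variances. Then \eqref{epiF} holds for every admissible $F$. In particular, for all positive weights $c_i$,
\begin{equation}\label{epic}
N\Bigl(\sum_ic_iX_i\Bigr)\geq\sum_ic_i^2\,N(X_i).
\end{equation}
\end{theorem}

Theorem~\ref{th-main} will follow from a bound that is valid for all MTP$_2$ densities. In it, the direction $g$ may be chosen with no regard to the function.

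\begin{theorem}[One Direction Suffices]\label{th-path}
Let $B$ be a bounded random vector with an MTP$_2$ density, and let $g:[0,\infty)\to[0,\infty)^n$ be continuous. Let $u_i(t)$ satisfy
\[
u_i(0)>0,\qquad u_i'(t)=g_i(t)^2/\lambda_i,\qquad u_i(t)\to\infty\ \text{ as }t\to\infty,
\]
and put $Y_{t,i}=B_i+\sqrt{u_i(t)}\,Z_i$. Let $\varphi$ be $C^1$ with positive partial derivatives, such that $\varphi(Y_0)$ has finite variance and each $\log\partial_i\varphi(Y_0)$ is integrable. Then
\begin{equation}\label{remainder}
\delta_\lambda(\varphi,Y_0)\geq\limsup_{T\to\infty}\frac12\int_0^T\Bigl(\sum_ig_i^2\,J(Y_{t,i})-g^t\,\J(Y_t)\,g\Bigr)dt .
\end{equation}
\end{theorem}

We need three lemmas. In the first two, $B$ is bounded, $u_i>0$, and $Y=(B_i+\sqrt{u_i}Z_i)_i$ has density $e^{-V}$. This density is smooth and positive, with Gaussian tails. Moreover,
\begin{equation}\label{hessian}
V_{ij}(y)=\frac{1_{\{i=j\}}}{u_i}-\frac{\Cov(B_i,B_j\mid Y=y)}{u_iu_j}
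\end{equation}
is bounded. This justifies the integrations by parts below. The MTP$_2$ part of the first lemma is known~\cite{KR,MMR2}.

\begin{lemma}\label{lem-stable}
If $B$ has an MTP$_2$ density, then so does $Y$, and $V_{ij}\leq0$ for $i\neq j$. If $B$ has an LLC density, then so does $Y$, and $S=\sum_iV_i$ is nondecreasing.
\end{lemma}

\begin{IEEEproof}
Let $p$ be the density of $B$ and $\gamma$ that of the noise. Coordinate by coordinate, one checks that
\[
\gamma(x-v)\,\gamma(y-w)\leq\gamma\bigl((x\vee y)-(v\vee w)\bigr)\,\gamma\bigl((x\wedge y)-(v\wedge w)\bigr).
\]
Suppose that $p$ satisfies \eqref{llc} for a given $s$. Apply the four functions theorem to
\begin{align*}
f_1(v)&=p(v)\gamma(x-v), & f_2(v)&=p(v+s\one)\gamma(y-v),\\
f_3(v)&=p(v)\gamma((x\vee y)-v), & f_4(v)&=p(v+s\one)\gamma((x\wedge y)-v).
\end{align*}
This gives \eqref{llc} for $p*\gamma$ and the same $s$. The case $s=0$ yields $V_{ij}\leq0$ for $i\ne j$. For $x\leq y$, \eqref{llc} reads $V(x+s\one)-V(x)\leq V(y+s\one)-V(y)$. Dividing by $s$ and letting $s\to0$ gives $S(x)\leq S(y)$.
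\end{IEEEproof}

\begin{lemma}[Fisher Information Along the Diagonal]\label{lem-fisher}
If $B$ has an LLC density, then $\one^t\J(Y)\one\leq\sum_iJ(Y_i)$.
\end{lemma}

\begin{IEEEproof}
Let $\rho_i=\E(V_i\mid Y_i)$, so that $J(Y_i)=\E\rho_i^2$. For $j\neq i$, integration in $y_j$ gives $\E(V_j\mid Y_i)=0$. Hence $\E(S\mid Y_i)=\rho_i$ and $J(Y_i)=\E(S\rho_i)$. Also $\one^t\J(Y)\one=\E S^2=\sum_i\E(SV_i)$. Therefore
\[
\sum_iJ(Y_i)-\one^t\J(Y)\one=\sum_i\E\bigl(S(\rho_i-V_i)\bigr)=\sum_i\Cov(S,-V_i\mid Y_i).
\]
By Lemma~\ref{lem-stable}, both $S$ and $-V_i$ are nondecreasing in the coordinates other than $y_i$. Each term is nonnegative by the FKG inequality.
\end{IEEEproof}

\begin{lemma}[Approximation]\label{lem-approx}
Let $X$, $Y$ and $F$ be as in Theorem~\ref{th-main}. Let $Y^m\to Y$ in distribution, where each $Y^m$ has smooth positive marginal densities. There are smooth increasing diffeomorphisms $\tau_i^m$ of $\R$ such that $X^m_i=\tau_i^m(Y_i^m)$ is distributed as $X_i+Z/m$, and
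\[
\alpha_i(F,X^m)\to\alpha_i(F,X),\qquad \limsup_m h(F(X^m))\leq h(F(X)).
\]
\end{lemma}

\begin{IEEEproof}
Let $G_i$ and $G_i^m$ be the distribution functions of $Y_i$ and $Y^m_i$. Let $Q_i$ and $Q_i^m$ be the quantile functions of $X_i$ and $X_i+Z/m$, and set $\tau_i^m=Q_i^m\circ G_i^m$. The variables $U_i=G_i(Y_i)$ and $U_i^m=G^m_i(Y^m_i)$ are uniform, and $X_i=Q_i(U_i)$ almost surely.

Since $G_i$ is continuous, $G_i^m\to G_i$ uniformly, so $U^m\to U$ in distribution. Since $Q_i$ has at most countably many discontinuities, $(Q_i(U^m_i))_i\to X$ in distribution. The quantile coupling minimizes the mean-square distance, so $\E|Q_i^m(U^m_i)-Q_i(U^m_i)|^2\leq1/m^2$. It follows that $X^m\to X$ in distribution, with convergent second moments.

As $\log\partial_iF$ is bounded and continuous, the $\alpha_i$ converge. As $F$ is Lipschitz, $F(X^m)\to F(X)$ in distribution, again with convergent second moments. Finally,
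\[
h(A)=\tfrac12\log2\pi+\tfrac12\E A^2-D(A\|Z)
\]
for any $A$ of finite variance, and divergence is lower semicontinuous under convergence in distribution~\cite{Posner}. This proves the last claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th-path}]
Write $a_i=u_i'=g_i^2/\lambda_i$, and let $p_t=e^{-V}$ be the density of $Y_t$. Fix $T>0$.

\emph{Step 1: transporting the function.} The heat equation $\partial_tp_t=\frac12\sum_ia_i\partial_i^2p_t$ can be written as the continuity equation
\[
\partial_tp_t+\sum_i\partial_i(p_tv_i)=0,\qquad v_i=\tfrac12a_iV_i .
\]
By \eqref{hessian}, the field $v$ is Lipschitz in space, uniformly on $[0,T]$. Its flow $\Phi_t$ is therefore a diffeomorphism of $\R^n$, and $\Phi_t(Y_0)$ is distributed as $Y_t$. Define $\varphi_t=\varphi\circ\Phi_t^{-1}$. Then $\varphi_t(Y_t)$ is distributed as $\varphi(Y_0)$, so
\begin{equation}\label{same}
h(\varphi_T(Y_T))=h(\varphi(Y_0)).
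\end{equation}

\emph{Step 2: the slopes.} Let $z(t)=\nabla\varphi_t(\Phi_t(Y_0))$. Differentiating the identity $\nabla\varphi=(D\Phi_t)^tz(t)$ in $t$ gives
\begin{equation}\label{ode}
z_j'=-\frac12\sum_ka_kV_{jk}\,z_k,
\end{equation}
where $V_{jk}$ is evaluated at $\Phi_t(Y_0)$. The coefficients of this linear system are bounded. Those off the diagonal are nonnegative, by Lemma~\ref{lem-stable}. Hence there is a constant $C$ such that
\[
e^{-C}z_j(0)\leq z_j(t)\leq e^C\max_kz_k(0)\qquad(0\leq t\leq T).
\]
In particular, $z_j(t)$ is positive and $\log z_j(t)$ is integrable. From \eqref{ode},
\[
\frac{d}{dt}\sum_j\lambda_j\log z_j=-\frac12\sum_jg_j^2V_{jj}+\frac12\sum_{j<k}(-V_{jk})\Bigl(\lambda_ja_k\frac{z_k}{z_j}+\lambda_ka_j\frac{z_j}{z_k}\Bigr).
\]
By the arithmetic-geometric mean inequality, the last bracket is at least $2\sqrt{\lambda_ja_j\lambda_ka_k}=2g_jg_k$. Since $-V_{jk}\geq0$, we obtain
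\begin{equation}\label{key}
\frac{d}{dt}\sum_j\lambda_j\log z_j\geq-\frac12\sum_{j,k}g_jg_kV_{jk}.
\end{equation}
The right-hand side no longer involves $\varphi$. Integrating in time and taking expectations,
\begin{equation}\label{slopes}
\sum_j\lambda_j\E\log\partial_j\varphi_T(Y_T)-\sum_j\lambda_j\E\log\partial_j\varphi(Y_0)\geq-\frac12\int_0^Tg^t\,\J(Y_t)\,g\,dt .
\end{equation}

\emph{Step 3: the marginal entropies.} By de Bruijn's identity~\cite{Stam},
\begin{equation}\label{debruijn}
\sum_j\lambda_jh(Y_{T,j})-\sum_j\lambda_jh(Y_{0,j})=\frac12\int_0^T\sum_jg_j^2J(Y_{t,j})\,dt .
\end{equation}
Combining \eqref{same}, \eqref{slopes} and \eqref{debruijn} gives
\begin{equation}\label{combined}
\delta_\lambda(\varphi,Y_0)\geq\delta_\lambda(\varphi_T,Y_T)+\frac12\int_0^T\Bigl(\sum_jg_j^2J(Y_{t,j})-g^t\,\J(Y_t)\,g\Bigr)dt .
\end{equation}

\emph{Step 4: the end of the path.} Write $u_j=u_j(T)$ and $W_j=Y_{T,j}/\sqrt{u_j}=Z_j+B_j/\sqrt{u_j}$. Let $w$ be the unit vector $(\sqrt{\lambda_j})_j$, and let $W^\perp$ be the projection of $W$ on the hyperplane orthogonal to $w$. Given $W^\perp$, the variable $\varphi_T(Y_T)$ is an increasing $C^1$ function of $w^tW$. Its derivative is $\sum_j\sqrt{\lambda_ju_j}\,\partial_j\varphi_T(Y_T)$. Conditioning reduces entropy, so
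\[
h(w^tW\mid W^\perp)\geq h(w^tW\mid W^\perp,B)=h_0 .
\]
By a change of variable and the concavity of the logarithm,
\begin{align*}
h(\varphi_T(Y_T))\geq h(\varphi_T(Y_T)\mid W^\perp)
&\geq h_0+\E\log\sum_j\lambda_j\sqrt{u_j/\lambda_j}\;\partial_j\varphi_T(Y_T)\\
&\geq h_0+\sum_j\lambda_j\Bigl(\tfrac12\log u_j+\E\log\partial_j\varphi_T(Y_T)\Bigr)+\tfrac12H(\lambda).
\end{align*}
On the other hand, $h(Y_{T,j})\leq h_0+\frac12\log(u_j+\Var B_j)$. Therefore
\[
\delta_\lambda(\varphi_T,Y_T)\geq-\frac12\sum_j\lambda_j\log\Bigl(1+\frac{\Var B_j}{u_j(T)}\Bigr).
\]
The right-hand side tends to zero as $T\to\infty$. Together with \eqref{combined}, this proves \eqref{remainder}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th-main}]
For large $m$, let $B^m$ have the distribution of $Y$ conditioned on the cube $[-m,m]^n$. Its density is LLC, because the indicator of the cube is a product of log-concave functions of single coordinates. Put $Y^m=B^m+Z/m$. Then $Y^m\to Y$ in distribution. Take $\tau^m$ and $X^m$ from Lemma~\ref{lem-approx}, and let $\varphi=F\circ\tau^m$.

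The derivative $(\tau_i^m)'(Y^m_i)$ is the ratio of the density of $Y_i^m$ at $Y_i^m$ to the density of $X_i^m$ at $X_i^m$. Both densities are bounded and have finite variance. Thus the logarithm of this derivative is integrable, and
\[
h(X_i^m)=h(Y_i^m)+\E\log(\tau_i^m)'(Y_i^m).
\]
It follows that $\varphi$ satisfies the hypotheses of Theorem~\ref{th-path}, and that $\delta_\lambda(F,X^m)=\delta_\lambda(\varphi,Y^m)$ for every $\lambda$.

Apply Theorem~\ref{th-path} with $g=\one$ and $u_i(t)=m^{-2}+t/\lambda_i$. By Lemma~\ref{lem-fisher}, the integrand in \eqref{remainder} is nonnegative. Hence $\delta_\lambda(F,X^m)\geq0$ for every $\lambda$, and so \eqref{epiF} holds for $X^m$. Since $N(X_i^m)\geq N(X_i)$, we have
\[
N(F(X^m))\geq\sum_i\alpha_i(F,X^m)^2\,N(X_i).
\]
Letting $m\to\infty$ and using Lemma~\ref{lem-approx} completes the proof.
\end{IEEEproof}

\subsection{Insights and Discussions}

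\subsubsection{Examples}
Assuming finite variances, Theorem~\ref{th-main} applies to each of the following vectors. It also applies after an arbitrary nondecreasing function is applied to each coordinate.
\begin{itemize}
\item \emph{Independent variables.} Take $Y$ uniform on the cube. This recovers Shannon's scalar EPI, which was not used in the proof.
\item \emph{Order statistics} of an i.i.d.\ sample from any distribution. Take $Y$ uniform on $\{0\leq y_1\leq\dots\leq y_n\leq1\}$. Thus $N(\sum_ic_iX_{(i)})\geq\sum_ic_i^2N(X_{(i)})$ for positive weights.
\item \emph{Gradient fields} \eqref{gradient} on any finite graph. The interactions are convex and of any strength, and hard constraints are allowed.
\item \emph{Random walks} with independent log-concave steps, observed at any finite set of times. This includes Brownian motion and the arrival times of a Poisson process.
\item \emph{Factor models} $Y_i=\Theta+E_i$, with $\Theta,E_1,\dots,E_n$ independent and log-concave. These are marginals of \eqref{gradient}.
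\item \emph{Gaussian copulas} whose precision matrix $\mathbf P$ has nonpositive off-diagonal entries. The vector $e=\mathbf P^{-1}\one$ is then positive, and dividing the $i$th coordinate by $e_i$ gives a density of the form \eqref{gradient}.
\end{itemize}

\subsubsection{Relationship to Earlier Proofs}
The flow in Step~1 is the one used by Otto and Villani~\cite{OV} and by Kim and Milman~\cite{KM}. Step~4 resembles Rioul's transport proof of the EPI~\cite{Rioul17}. The inequality behind \eqref{key} is the one that evaluates the Donsker--Varadhan functional of a reversible chain~\cite{DV}.

For constant positive $g$ and the particular function $\varphi(y)=\sum_i\lambda_iy_i/g_i$, the bound \eqref{remainder} is essentially the remainder formula of~\cite{MMR}. Stam's method proves it without any positivity assumption. The new point is \eqref{key}: under total positivity, the same bound holds for every increasing function. This is what frees the weights and the marginals.

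\subsubsection{Sharpness}
Independent Gaussian variables give equality in \eqref{epic}. Negatively correlated Gaussian variables violate it. Consequently, weights of mixed signs cannot be allowed in Theorem~\ref{th-main}.

\subsubsection{Contrast Functions}
Let $c_i>0$ with $\sum_ic_i^2=1$. Then \eqref{epic} and the concavity of the logarithm give
\[
h\Bigl(\sum_ic_iX_i\Bigr)\geq\sum_ic_i^2h(X_i)\geq\min_ih(X_i).
\]
This is the contrast property sought in~\cite[\S V]{Rioul11}, here for positive mixtures of dependent sources.

\section{The EPI for Ferromagnetic Spins}\label{sec-spins}

\subsection{Background}

The convexity in \eqref{gradient} excludes single-site densities with several wells, as found in models of Ising type. We treat these by observing the variables in Gaussian noise, as in the proof of Verd\'u and Guo~\cite{VG}; see also~\cite{EM}. The observations keep the interaction unchanged and alter only the single-site densities. We use the following identity of Guo, Shamai and Verd\'u~\cite{GSV}. If $X$ is bounded and $O_{t,i}=\sqrt{t/\lambda_i}\,X_i+Z_i$, then
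\begin{equation}\label{immse}
I(X;O_t)=\frac12\int_0^t\sum_i\lambda_i^{-1}\Var(X_i\mid O_s)\,ds .
\end{equation}

\subsection{An EPI Without Convexity}

\begin{theorem}\label{th-spins}
Let $X$ have a density on $[-1,1]^n$ of the form
\begin{equation}\label{spins}
p(x)\propto\prod_if_i(x_i)\,\exp\sum_{i<j}(K_{ij}+\beta)\,x_ix_j .
\end{equation}
Here the $f_i$ are arbitrary densities of finite entropy, $\beta\geq0$, and $K_{ij}=K_{ji}\geq0$. Let $\theta=\max_i\sum_{j\neq i}K_{ij}$. If $\theta(\lambda_i/\lambda_j+\lambda_j/\lambda_i)\leq2$ for all $i\neq j$, then
\begin{equation}\label{linear}
h\Bigl(\sum_iX_i\Bigr)\geq\sum_i\lambda_ih(X_i)+\tfrac12H(\lambda).
\end{equation}
In particular, \eqref{epi} holds whenever $\theta(\kappa+\kappa^{-1})\leq2$, where $\kappa=\max_{i,j}N(X_i)/N(X_j)$.
\end{theorem}

Thus $\theta\leq1$ always gives $h(n^{-1/2}\sum_iX_i)\geq\frac1n\sum_ih(X_i)$. When all $K_{ij}$ vanish, \eqref{epi} holds for every value of the mean-field coupling $\beta$.

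\begin{IEEEproof}
Let $A=\sum_iX_i$. The interaction is bounded, so all entropies below are finite.

\emph{Step 1: removing $\beta$.} Following the Hubbard--Stratonovich transformation, let $R=\sqrt\beta A+Z$. Given $R=r$, the density of $X$ is proportional to $p(x)\exp(r\sqrt\beta\,a-\beta a^2/2)$, where $a=\sum_ix_i$. This has the form \eqref{spins} with $\beta=0$ and the same $K_{ij}$. By data processing, $I(X_j;R)\leq I(A;R)$ for every $j$. Hence
\[
h(A)-\sum_j\lambda_jh(X_j)\geq h(A\mid R)-\sum_j\lambda_jh(X_j\mid R),
\]
and we may assume that $\beta=0$.

\emph{Step 2: a variance inequality.} For $i\neq j$, let $m_{ij}(x)=\E(X_i\mid X_j=x)$. Differentiation gives
\[
m_{ij}'(x)=\sum_{k\neq j}K_{jk}\Cov(X_i,X_k\mid X_j=x).
\]
Each covariance lies in $[0,1]$, by the FKG inequality and boundedness. So $0\leq m_{ij}'\leq\theta$. Writing the variance and the covariance in terms of two independent copies of $X_j$, we deduce
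\[
\Var\,m_{ij}(X_j)\leq\theta\,\Cov(m_{ij}(X_j),X_j)=\theta\,\Cov(X_i,X_j).
\]
The hypothesis on $\lambda$ and the Cauchy--Schwarz inequality now give
\begin{align}
\sum_j\lambda_j\sum_i\lambda_i^{-1}\Var\bigl(\E(X_i\mid X_j)\bigr)
&\leq\sum_i\Var X_i+\sum_{i<j}\theta\Bigl(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}\Bigr)\Cov(X_i,X_j)\notag\\
&\leq\Var A\leq\sum_i\lambda_i^{-1}\Var\bigl(\E(X_i\mid A)\bigr).\label{variance}
\end{align}
The last step uses $A=\sum_i\E(X_i\mid A)$.

\emph{Step 3: a mutual information inequality.} For any function $L$ of $X$, we have $I(L;O_t)=I(X;O_t)-I(X;O_t\mid L)$. Applying \eqref{immse} with and without conditioning on $L$,
\[
I(L;O_t)=\frac12\int_0^t\sum_i\lambda_i^{-1}\bigl(\Var(X_i\mid O_s)-\Var(X_i\mid O_s,L)\bigr)ds .
\]
The difference of variances is the average, over the value of $O_s$, of the posterior variance of $\E(X_i\mid L,O_s)$. Every posterior given $O_s$ has the form \eqref{spins}, with $\beta=0$ and the same $K_{ij}$. Hence \eqref{variance} applies to it. Taking $L=A$ and $L=X_j$, we obtain
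\begin{equation}\label{mii}
I(A;O_t)\geq\sum_j\lambda_jI(X_j;O_t).
\end{equation}

\emph{Step 4: large $t$.} Put $W_i=X_i/\sqrt{\lambda_i}$ and $w=(\sqrt{\lambda_i})_i$. Then $A=w^tW$ and $O_t=\sqrt t\,W+Z$. As $t\to\infty$, we have $h(W+Z/\sqrt t)\to h(W)$ by~\cite[Lemma~3]{Rioul11}. Therefore
\[
h(W\mid O_t)=h(W)+h(Z/\sqrt t)-h(W+Z/\sqrt t)=n\bigl(h_0-\tfrac12\log t\bigr)-o(1).
\]
Let $W^\perp$ be the projection of $W$ on the hyperplane orthogonal to $w$. The estimator $O_t/\sqrt t$ of $W$ has error covariance $\mathbf I/t$. Since Gaussian vectors maximize entropy,
\[
h(W^\perp\mid O_t)\leq(n-1)\bigl(h_0-\tfrac12\log t\bigr),\qquad h(X_j\mid O_t)\leq h_0+\tfrac12\log(\lambda_j/t).
\]
It follows that
\[
h(A\mid O_t)\geq h(W\mid O_t)-h(W^\perp\mid O_t)\geq h_0-\tfrac12\log t-o(1),
\]
and so $h(A\mid O_t)-\sum_j\lambda_jh(X_j\mid O_t)\geq\frac12H(\lambda)-o(1)$. Adding \eqref{mii} and letting $t\to\infty$ proves \eqref{linear}. The last assertion follows by taking $\lambda_i$ proportional to $N(X_i)$.
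\end{IEEEproof}

\section{Open Questions}\label{sec-open}

\subsection{General Log-Supermodular Densities}

We conjecture that \eqref{epi} holds for every $n$ and every MTP$_2$ density, but we have not been able to prove it. Theorem~\ref{th-path} uses only total positivity. The stronger LLC property enters through Lemma~\ref{lem-fisher}, which fixes the sign of the remainder. The argument of Theorem~\ref{th-spins} needs no convexity, but it needs bounds on the regression slopes that depend on $\lambda$. A proof of the conjecture may require combining the two methods.

\subsection{Subsets and Vectors}

For independent variables, the EPI extends to sums over overlapping subsets, and this yields the monotonicity of entropy in the central limit theorem~\cite{ABBN,MB}. We do not know whether these inequalities hold for LLC densities. An extension of Theorem~\ref{th-main} to vector-valued summands would call for a matrix version of \eqref{key}.

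\end{document}
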